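# The optimal variation norm for singular integrals on spaces of homogeneous type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zorin-Kranich proved that, for $r>2$, the $r$-variation of truncated singular integrals and of ball averages is sparsely dominated with constant $O(r/(r-2))$. We prove sparse domination for the variation in a single endpoint norm, and we show that no stronger symmetric norm is admissible, even for the Hilbert transform. This gives the sharp constant $\sqrt{\log(1/(r-2))}$ as $r\downarrow2$, a jump inequality with the supremum over $\lambda$ taken pointwise, and a bound for Taylor's $t^2/\log\log(1/t)$-variation. Neither Ahlfors regularity nor Hölder continuity of the quasi-metric is needed. We also prove a variational $T(b)$ theorem.

## 1. Introduction

### Setting

Let $(X,\rho,\mu)$ be a space of homogeneous type. Thus $\rho$ is a Borel quasi-metric with constant $A_0$, and $\mu$ is a doubling Borel measure. Write $B(x,t)=\{y:\rho(x,y)<t\}$ and
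$$\partial_sS=\{y\in S:\rho(y,X\setminus S)\le s\}\cup\{y\notin S:\rho(y,S)\le s\}.$$
We always assume the *small boundary property*: for some $\eta>0$,
$$\mu(\partial_{\tau t}B(x,t))\lesssim\tau^\eta\mu(B(x,t)),\qquad 0<\tau\le1.\tag{SB}$$

A *standard kernel* is a Borel function $K$, defined off the diagonal, such that
$$|K(x,y)|\lesssim\frac1{\mu(B(x,\rho(x,y)))}$$
and, whenever $\rho(x,y)\ge2A_0\rho(x,x')$,
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\lesssim\frac{(\rho(x,x')/\rho(x,y))^\eta}{\mu(B(x,\rho(x,y)))}.$$
Put
$$T_{s,u}f(x)=\int_{s\le\rho(x,y)<u}K(x,y)f(y)\,d\mu(y),\qquad A_tf(x)=\langle f\rangle_{B(x,t)},$$
where $\langle f\rangle_S$ is the mean of $f$ over $S$. We call $K$ *cancellative* if every $T_{s,u}$ and its transpose annihilate constants. We write $U_{s,u}$ for either $T_{s,u}$ or $A_s-A_u$.

A *symmetric norm* $Y$ is a norm on finitely supported sequences that is permutation invariant and monotone in the absolute values of the entries. For a path $(a_t)_{t\in I}$, let
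$$V^Y(a;I)=\sup_{t_0<\dots<t_J\text{ in }I}\|(a_{t_j}-a_{t_{j-1}})_j\|_Y,\qquad V^r=V^{\ell^r}.$$
Define $V^Y(Uf(x);I)$ in the same way from the increments $U_{t_{j-1},t_j}f(x)$. When $I=(0,\infty)$ we write $V^YUf(x)$. The jump function $N_\lambda$ is the supremum, over partitions, of the number of increments of modulus greater than $\lambda$.

Fix a system of Christ cubes $Q$, with the enlargements $Q^*$ defined in Section 4. A family of cubes is *sparse* if its members $Q$ contain pairwise disjoint sets of measure at least $\mu(Q)/2$. We say that $V^YU$ is *sparsely dominated with constant $C$* if, for every $f\in L^1_{\rm loc}$ and $R<\infty$, there is a sparse family $\mathcal S$ with
$$V^Y(Uf;(0,R])\le C\sum_{Q\in\mathcal S}\langle|f|\rangle_{Q^*}\mathbf 1_Q\quad\text{a.e.}$$
Letting $R\to\infty$ gives the notion used in [Z1]. By the standard bounds for sparse operators (see [Z1, Lo]), it implies weak type $(1,1)$ and
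$$\|V^YUf\|_{L^p(w)}\lesssim_p C\,[w]_{A_p}^{\max(1,1/(p-1))}\|f\|_{L^p(w)},\qquad1<p<\infty.$$

### Previous results

Zorin-Kranich [Z1] proved that $V^rU$ is sparsely dominated with constant $O(r/(r-2))$ on Ahlfors regular spaces satisfying (SB). For singular integrals he assumed that $K$ is cancellative and that $\rho$ is Hölder continuous. For averages he also dominated $\lambda N_\lambda^{1/2}$, separately for each $\lambda$. His final remark leaves this jump estimate open for singular integrals. For the Euclidean theory see [CJRW, JSW, FZ].

The jump inequalities of [JSW, MSZ] control $\sup_\lambda\|\lambda N_\lambda^{1/2}\|_p$, with the supremum outside the norm. Recent work [BS, CLW] proves weak $(1,1)$ variation and jump bounds for rough convolution kernels. That is a different direction, and we do not treat rough kernels.

Even for martingales, the best dependence on $r$ that I know of is $\sqrt{r/(r-2)}$, from [Z2]. That paper deduces the lower bound $\sqrt{\log(r/(r-2))}$ from [Q]. It reaches the Young functions $t^2/\log^{1+\varepsilon}(1/t)$, and it raises the problem of reaching $t^2/\log\log(1/t)$, the function in Taylor's theorem on Brownian motion [T].

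### New results

Let $x_1^*\ge x_2^*\ge\cdots$ denote the decreasing rearrangement of $(|x_j|)$. Define
$$u_k(x)=2^{-k/2}\sum_{j\le2^k}x_j^*\quad(k\ge0),\qquad \|u\|_\Lambda^2=\sum_{n\ge1}\frac{(u_n^*)^2}{\log_2(n+1)},$$
and
$$\boxed{\ \|x\|_{\mathfrak B}=\|(u_k(x))_{k\ge0}\|_\Lambda.\ }$$
The definition involves two rearrangements, first of $x$ and then of $(u_k)$. Set
$$L_r=\log\frac{er}{r-2},\qquad \Phi(t)=\frac{t^2}{\log\log(e^e+1/t)}.$$
Let $V^\Phi$ be the variation defined by $\|x\|_\Phi=\inf\{\lambda>0:\sum_j\Phi(|x_j|/\lambda)\le1\}$. Lemma 2.1 shows that, for every path,
$$\sup_{\lambda>0}\lambda N_\lambda^{1/2}+V^\Phi+\sup_{r>2}L_r^{-1/2}V^r\lesssim V^{\mathfrak B}.\tag{1.1}$$

**Theorem 1.** *Let $X$ be a space of homogeneous type satisfying (SB). Let $U$ be given by ball averages or by a cancellative standard kernel. Then $V^{\mathfrak B}U$ is sparsely dominated, with a constant depending only on the constants of $X$ and $K$.*

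*Consequently $\sup_\lambda\lambda(N_\lambda Uf)^{1/2}$ and $V^\Phi Uf$ are sparsely dominated, and $V^rU$ is sparsely dominated with constant $O(\sqrt{L_r})$.*

This improves both main theorems of [Z1], under weaker hypotheses, and settles the jump problem left open there. The norm cannot be improved further.

**Theorem 2.** *Let $X=\mathbb R$, and let $U$ be given by averages or by $K(x,y)=1/(x-y)$. For a symmetric norm $Y$, put*
$$\iota(Y)=\sup_{x\ne0}\|x\|_Y/\|x\|_{\mathfrak B}\in(0,\infty].$$
*The best sparse constant of $V^YU$, its weak $(1,1)$ norm, and its $L^p$ norm for fixed $1<p<\infty$ are all comparable to $\iota(Y)$, uniformly in $Y$. Moreover, $\iota(\ell^r)\approx\sqrt{L_r}$ for $2<r<\infty$.*

Cancellation can be replaced by a necessary and sufficient condition. For this we also assume
$$\mu(B(x,t)\triangle B(x',t))\lesssim(\rho(x,x')/t)^\eta\mu(B(x,t)),\qquad\rho(x,x')\le t.\tag{H}$$
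Both (SB) and (H) hold in doubling metric spaces with the annular decay property.

**Theorem 3.** *Assume (SB) and (H). Let $K$ be any standard kernel, let $Y$ be a symmetric norm with $\|\cdot\|_Y\le\|\cdot\|_{\mathfrak B}$, and let $b$ be bounded with $\operatorname{Re}b\ge1$. Put*
$$M=\sup_{s<u}\|T_{s,u}\|_{2\to2},\qquad\Gamma=\sup_{z,R}\big\langle V^Y(Tb;(0,R])\big\rangle_{B(z,R)}.$$
*The following are equivalent:*

1. *$M+\Gamma<\infty$;*
2. *$V^YT$ is sparsely dominated;*
3. *$V^YT$ is bounded on $L^2$.*

*The sparse constant is $O(1+M+\Gamma)$, where the implicit constant also depends on $\|b\|_\infty$.*

The testing condition is not redundant. The kernel $|x-y|^{-1+i}$ on $\mathbb R$ has $M<\infty$, but $T_{s,u}1=2(u^i-s^i)/i$ has infinite $r$-variation for every $r<\infty$.

**Corollary 4.** *Let $z(x)=x+ia(x)$, with $a$ real and Lipschitz. For the Cauchy kernel $K(x,y)=1/(z(y)-z(x))$ on $\mathbb R$, the operator $V^{\mathfrak B}T$ is sparsely dominated.*

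Mas and Tolsa [MT] proved variation and jump estimates with $r>2$ on Lipschitz graphs. Corollary 4 includes the $r=2$ jump endpoint for the Cauchy kernel.

The probabilistic input is the following inequality. By (1.1), it gives the unweighted Taylor endpoint and the growth rate proposed in [Z2].

**Theorem 5.** *For $1<p<\infty$ and every martingale $(f_j)_{j=0}^n$,*
$$\|V^{\mathfrak B}(f_j)\|_p\le C_p\|f_n\|_p.$$

**Borrowed ideas.** The use of Skorokhod embedding for variation bounds goes back to Monroe and Lépingle. Gaussian tails for Taylor's variation of Brownian motion are known [FO], but we need the stronger norm $\mathfrak B$. Comparison with a dyadic martingale and the use of non-tangential short variations follow [JSW, Z1] and their predecessors. Subtracting local means is the familiar device from proofs of the $T(1)$ theorem. The final stopping argument follows [La, Le, FZ].

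## 2. The norm $\mathfrak B$

By the rearrangement inequality,
$$\|u\|_\Lambda^2=\sup_\pi\sum_k\frac{|u_k|^2}{\log_2(1+\pi(k))},$$
where $\pi$ runs over injections of the index set into $\{1,2,\dots\}$. So $\Lambda$ is a monotone, permutation invariant norm, and $\|u\|_\infty\le\|u\|_\Lambda\le\|u\|_2$. In particular, convolution with an $\ell^1(\mathbb Z)$ sequence is bounded on $\Lambda$. Each $u_k(\cdot)$ is a symmetric norm, and hence so is $\mathfrak B$.

Put $v_k=2^{k/2}x_{2^k}^*$. Then
$$v_k\le u_k(x)\le\sum_{i\le k}2^{-(k-i)/2}v_i,\qquad \sum_kv_k^2\le2\|x\|_2^2.$$
Therefore
$$\|v\|_\Lambda\le\|x\|_{\mathfrak B}\lesssim\|v\|_\Lambda\lesssim\|x\|_2.\tag{2.1}$$

**Lemma 2.1.** *Inequality (1.1) holds, and $\iota(\ell^r)\approx\sqrt{L_r}$.*

*Proof.* Let $\|x\|_{\mathfrak B}\le1$. Then $v_k\le1$ and $\sum_kv_k^2/\log_2(k+2)\le1$. The first bound gives $x_j^*\le\sqrt{2/j}$, so $\lambda^2\#\{j:|x_j|>\lambda\}\le2$ for every $\lambda$. Next,
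$$\sum_j\Phi(x_j^*)\le\sum_k2^k\Phi(2^{-k/2}v_k)\lesssim\sum_k\frac{v_k^2}{\log_2(k+2)}\le1.$$
Since $\Phi(t/C)\le\Phi(t)/C^2$ for $C\ge1$, this gives $\|x\|_\Phi\lesssim1$. Finally,
$$\|x\|_r^r\le\sum_kv_k^2\,2^{-k(r-2)/2}\le\sup_k2^{-k(r-2)/2}\log_2(k+2)\lesssim L_r,$$
so $\|x\|_r\lesssim\sqrt{L_r}$.

For the lower bound, let $m=2+\lfloor1/(r-2)\rfloor$ and $x_j=j^{-1/2}$ for $j\le2^m$. By (2.1), $\|x\|_{\mathfrak B}^2\approx m/\log m$. On the other hand, $\|x\|_r\ge2^{-m(1/2-1/r)}\|x\|_2\gtrsim\sqrt m$, and $\log m\approx L_r$. ∎

The norm $\Lambda$ has a description in terms of entropy. Let $\mathcal H(\theta)=\theta\log(e/\theta)$, which is increasing on $[0,1]$.

**Lemma 2.2.**

*(a) If $\theta_k\ge0$ and $\sum\theta_k\le1$, then $\|(\mathcal H(\theta_k)^{1/2})_k\|_\Lambda\lesssim1$.*

*(b) If $v\ge0$ is finitely supported and $\|v\|_\Lambda\le1$, there are $\theta_k\ge0$ with $\sum\theta_k\le1$ and $v_k^2\lesssim\mathcal H(\theta_k)$.*

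*Proof.* For (a), use $\mathcal H(\theta_n^*)\le\theta_n^*\log(en^2)+\mathcal H(n^{-2})$, divide by $\log_2(n+1)$, and sum.

For (b), enumerate $v$ in decreasing order by $n\ge1$, and put $\theta_n=v_n^2/\log_2(n+1)$. This sequence decreases and has sum at most $1$. Hence $\theta_n\le1/n$, and $\mathcal H(\theta_n)\ge\theta_n\log(en)\gtrsim v_n^2$. ∎

We use three elementary facts about variations.

- $V^Y$ is subadditive over intervals that share an endpoint. Indeed, $a_t=a_{t\wedge c}+a_{t\vee c}-a_c$.
- $V^2(a)^2\le V^1(a)\operatorname{osc}(a)$, where $\operatorname{osc}(a)=\sup_{s,t}|a_s-a_t|$.
- If the parameter set is partitioned into intervals $I_k$, then
$$V^2(a)^2\le\sum_k\Big(V^2(a;I_k)^2+4\sup_{I_k}|a|^2\Big).\tag{2.2}$$
Indeed, each $I_k$ contains at most two endpoints of increments that join different intervals.

## 3. Brownian motion and martingales

Let $w$ be a standard Brownian motion, and let $w(I)$ denote its increment over an interval $I$.

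**Lemma 3.1.** *$V^{\mathfrak B}(w;[0,1])$ has finite moments of all orders.*

*Proof.* For $l\ge0$ and $0\le a<2^l$, put
$$\xi_{l,a}=2^{l/2}\operatorname{osc}\big(w;[a2^{-l},(a+2)2^{-l}]\big).$$
These variables are identically distributed and have Gaussian tails. Fix $c>0$ with $\mathbb Ee^{2c\xi_{l,a}^2}<\infty$, and let
$$Z_l=2^{-l}\sum_ae^{c\xi_{l,a}^2},\qquad Z=\sup_lZ_l\ge1.$$
The mean of $Z_l$ does not depend on $l$. Summands with $|a-a'|\ge2$ are independent, so $\operatorname{Var}Z_l\lesssim2^{-l}$. Hence
$$Z\le\mathbb EZ_0+\sum_l|Z_l-\mathbb EZ_l|\in L^2.$$
It suffices to prove the pathwise bound $V^{\mathfrak B}(w;[0,1])\lesssim\sqrt{\log(eZ)}$.

Fix a partition and let $x$ be its sequence of increments. Say that an interval has *class $l$* if its length lies in $(2^{-l-1},2^{-l}]$. Let $n_l$ be the number of intervals of class $l$. Then $n_l<2^{l+1}$ and $\sum_ln_l2^{-l-1}\le1$.

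At most two intervals of class $l$ start in $[a2^{-l},(a+1)2^{-l})$, and each of them satisfies $|w(I)|\le2^{-l/2}\xi_{l,a}$. By Jensen's inequality for $e^{ct^2}$, any $q$ intervals of class $l$ therefore satisfy
$$\sum|w(I)|\lesssim q\,2^{-l/2}\sqrt{\log(e2^{l+1}Z/q)}.\tag{3.1}$$
The right side increases with $q$ for $q\le2^{l+1}$.

We now group the classes by their cardinality. Let $\mathcal L_i=\{l:2^i\le n_l<2^{i+1}\}$, and consider only those $i$ for which this set is nonempty. Put
$$l(i)=\min\mathcal L_i,\qquad d_i=1+l(i)-i\ge1.$$
The $l(i)$ are distinct, so $\sum_i2^{-d_i}\le1$.

Among any $2^k$ intervals of the partition, at most $2^{\min(i,k)+1}$ belong to a given class $l\in\mathcal L_i$. Thus (3.1) gives
$$\begin{aligned}
\frac{u_k(x)}{\sqrt{\log(eZ)}}
&\lesssim2^{-k/2}\sum_i2^{\min(i,k)}\sqrt{1+|k-i|}\sum_{l\ge l(i)}2^{-l/2}\sqrt{1+l-i}\\
&\lesssim\sum_i2^{-|k-i|/2}\sqrt{1+|k-i|}\;\big(d_i2^{-d_i}\big)^{1/2}.
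\end{aligned}$$
Since $d_i2^{-d_i}\lesssim\mathcal H(2^{-d_i})$, Lemma 2.2(a) and the boundedness of convolution on $\Lambda$ finish the proof. ∎

*Proof of Theorem 5.* Let $\tau$ be a finite stopping time, and put $Y_k=2^{-k/2}V^{\mathfrak B}(w;[2^k,2^{k+1}])$ for $k\in\mathbb Z$. Each $Y_k$ has the law of $V^{\mathfrak B}(w;[0,1])$ and is independent of $\{\tau>2^k\}$. By subadditivity and continuity of $w$ at $0$,
$$V^{\mathfrak B}(w;[0,\tau])\le\sum_{2^k<\tau}2^{k/2}Y_k\lesssim\tau^{1/4}\sup_{2^k<\tau}2^{k/4}Y_k.$$
Cauchy–Schwarz and Lemma 3.1 yield
$$\mathbb EV^{\mathfrak B}(w;[0,\tau])^p\lesssim_p(\mathbb E\tau^{p/2})^{1/2}\Big(\sum_k2^{kp/2}\,\mathbb P(\tau>2^k)\Big)^{1/2}\lesssim_p\mathbb E\tau^{p/2}.\tag{3.2}$$

By approximation and the triangle inequality, we may assume that the martingale is real and bounded, with $f_0=0$. The Skorokhod embedding theorem for martingales [Ka, Chapter 14] provides a Brownian motion and stopping times $0=\tau_0\le\dots\le\tau_n$ such that $(w_{\tau_j})_j$ has the law of $(f_j)_j$ and $\mathbb E\tau_n=\mathbb Ef_n^2$. The Burkholder–Davis–Gundy and Doob inequalities give $\mathbb E\tau_n^{p/2}\lesssim_p\mathbb E|f_n|^p$. Now apply (3.2) with $\tau=\tau_n$. ∎

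## 4. Kernel estimates

### Cubes

By [MS], there are a metric $d$ and an exponent $\alpha\in(0,1]$ with $\rho^\alpha\le d\lesssim\rho^\alpha$. By [Ch], after discarding a null set, there are $\kappa>1$ and nested countable partitions $\mathcal D_k$ of $X$, $k\in\mathbb Z$, with the following properties. For $x\in Q\in\mathcal D_k$,
$$\operatorname{diam}Q\lesssim\kappa^k,\qquad\mu(Q)\approx\mu(B(x,\kappa^k)),$$
$$\mu\{y\in Q:\rho(y,X\setminus Q)\le\tau\kappa^k\}\lesssim\tau^\eta\mu(Q)\qquad(\tau>0).\tag{4.1}$$
We decrease $\eta$ so that one exponent $\eta\le\alpha$ serves in all the hypotheses. Cubes remember their generation, and $Q_k(x)$ is the cube of $\mathcal D_k$ containing $x$.

For $Q\in\mathcal D_k$, let $Q^*$ be the union of the cubes $Q'\in\mathcal D_k$ with $\rho(Q,Q')\le\kappa^{k+1}$. By doubling, there are boundedly many such $Q'$, and each has measure comparable to $\mu(Q)$. The sets $Q^*$ of a fixed generation have bounded overlap. If $P$ is an ancestor of $Q$, then $Q^*\subset P^*$.

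Let $E_k$ be the conditional expectation onto $\mathcal D_k$, and let $\Delta_k=E_{k-1}-E_k$. The cubes generate the Borel sets, so martingale convergence applies to $E_kf$ as $k\to-\infty$.

### Smooth and boundary parts

We identify operators with their kernels.

**Lemma 4.1.** *There is a decomposition $U_{\kappa^k,\kappa^{k+1}}=W_k+R_k-R_{k+1}$ with the following properties, for $x\in Q\in\mathcal D_k$ and $m\ge0$.*

**(K1)** *If $\kappa^k\le t_0<\dots<t_J\le\kappa^{k+1}$, then*
$$|R_k(x,y)|+\sum_j|U_{t_{j-1},t_j}(x,y)|\lesssim\mathbf 1_{Q^*}(y)/\mu(Q).$$

**(K2)** *If $L=R_k$, or $L=U_{s,u}$ with $\kappa^k\le s<u\le\kappa^{k+1}$, then*
$$\sum_{P\in\mathcal D_{k-m}}\mu(P)\operatorname{osc}_PL(x,\cdot)\lesssim\kappa^{-\eta m}.$$

**(K3)** *$W_k(x,y)$ vanishes for $\rho(x,y)\ge\kappa^{k+1}$ and is $O(1/\mu(Q))$. It changes by $O(\kappa^{-\eta m}/\mu(Q))$ when either variable moves within a cube of $\mathcal D_{k-m}$.*

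*Proof.* For averages, take $W_k=0$ and $R_k=A_{\kappa^k}$. Then (K1) holds because $\mathbf 1_{B(x,t)}(y)$ and $\mu(B(x,t))^{-1}$ are monotone in $t$.

For singular integrals, choose a Lipschitz function $\varphi$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put $\varphi_k=\varphi(\kappa^{-\alpha k}d)$ and
$$W_k=(\varphi_{k+1}-\varphi_k)K,\qquad R_k=(\varphi_k-1)K\,\mathbf 1_{\rho<\kappa^k}.$$
The decomposition holds because $\varphi_k$ vanishes where $\rho\ge\kappa^k$. All these kernels are supported where $\rho\approx\kappa^k$. So (K1) and (K3) follow from the standard estimates for $K$ and the triangle inequality for $d$.

We prove (K2) in both cases. For bounded $m$ it follows from (K1). For large $m$, consider the at most two balls $B(x,t)$ whose indicators occur in $L(x,\cdot)$. A cube $P$ that meets both such a ball and its complement lies in $\partial_{C\kappa^{k-m}}B(x,t)$. By (SB), these cubes have total measure $O(\kappa^{-\eta m}\mu(Q))$. On every other cube in $Q^*$, the oscillation is $O(\kappa^{-\eta m}/\mu(Q))$. ∎

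### A square function

Put $\delta=\eta/8$. For $Q\in\mathcal D_k$, define
$$\gamma_Q(h)=\max_{Q'\in\mathcal D_k,\ Q'\subset Q^*}|\langle h\rangle_{Q'}-\langle h\rangle_Q|,$$
$$\beta_Q(h)=\gamma_Q(h)+\sum_{m\ge0}\kappa^{-\delta m}\langle|\Delta_{k-m}h|^2\rangle_{Q^*}^{1/2},$$
$$\sigma_Q(h)=\sup_{x\in Q}\Big(|R_kh(x)|+V^2(Uh(x);[\kappa^k,\kappa^{k+1}])\Big).$$
Write $\beta_kh(x)=\beta_{Q_k(x)}(h)$, and define $\gamma_kh$ and $\sigma_kh$ likewise. We abbreviate $h_Q=h-\langle h\rangle_Q$, a function on all of $X$.

**Lemma 4.2.** *For $h\in L^2$,*
$$\|\beta_kh\|_2\lesssim\sum_j\kappa^{-\delta|j-k|}\|\Delta_jh\|_2.\tag{4.2}$$
*Consequently $\sum_k\|\beta_kh\|_2^2\lesssim\|h\|_2^2$.*

*Proof.* The sum over $m$ in $\beta_Q$ is handled by bounded overlap.

Suppose that $g$ is constant on the cubes of $\mathcal D_J$, where $J\ge k$. Let $Q\in\mathcal D_k$ have ancestor $P\in\mathcal D_J$. Then $\gamma_Q(g)\lesssim\langle|g|^2\rangle_{P^*}^{1/2}$. Moreover, $\gamma_Q(g)=0$ unless $Q$ lies within distance $C\kappa^k$ of $X\setminus P$. So (4.1) gives
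$$\|\gamma_kg\|_2\lesssim\kappa^{-\eta(J-k)/2}\|g\|_2.$$
Apply this to each term of
$$\gamma_kh\le\sum_{k<j\le J}\gamma_k\Delta_jh+\gamma_kE_Jh$$
and let $J\to\infty$. This proves (4.2). The last assertion follows from Young's inequality and orthogonality. ∎

For $Q\in\mathcal D_k$, call $\psi$ a *$Q$-bump* if it is supported in $Q^*$ and
$$\|\psi\|_2\le\mu(Q)^{-1/2},\qquad\|\psi-E_{k-m}\psi\|_2\le\kappa^{-\delta m}\mu(Q)^{-1/2}\quad(m\ge0).$$

**Lemma 4.3.** *Let $Q\in\mathcal D_k$.*

*(a) If $m\ge0$, $E_{k-m}h=0$ and $H=E_{k-m}|h|$, then*
$$\sigma_Q(h)^2\lesssim\kappa^{-\eta m/2}\langle|h|\rangle_{Q^*}\langle H^2\rangle_{Q^*}^{1/2}.$$

*(b) For $h\in L^2$ and every $Q$-bump $\psi$,*
$$\sigma_Q(h_Q)+\Big|\int h_Q\psi\,d\mu\Big|\lesssim\beta_Q(h).$$

*Proof.* (a) Let $x\in Q$, and let $L$ be as in (K2). Let $o$ be the function equal to $\operatorname{osc}_PL(x,\cdot)$ on each $P\in\mathcal D_{k-m}$. Then $o\lesssim\mathbf 1_{Q^*}/\mu(Q)$ and $\int o\lesssim\kappa^{-\eta m}$. Since $h$ has mean zero on each $P$,
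$$|Lh(x)|\le\int oH\lesssim\kappa^{-\eta m/2}\langle H^2\rangle_{Q^*}^{1/2}.$$
By (K1), both $|R_kh(x)|$ and the $1$-variation over $[\kappa^k,\kappa^{k+1}]$ are $O(\langle|h|\rangle_{Q^*})$. Now use $(V^2)^2\le V^1\operatorname{osc}$.

(b) In $L^2(Q^*)$ we have
$$h_Q=(E_kh-\langle h\rangle_Q)+\sum_{m\ge0}\Delta_{k-m}h.$$
The first term is bounded by $\gamma_Q(h)$ on $Q^*$. By (K1), $\sigma_Q$ is a seminorm bounded by $C\langle|\cdot|\rangle_{Q^*}$. Applying (a) to each $\Delta_{k-m}h$ therefore bounds $\sigma_Q(h_Q)$. For the bump, use Cauchy–Schwarz and
$$\int\psi\,\Delta_{k-m}h=\int_{Q^*}(\psi-E_{k-m}\psi)\Delta_{k-m}h.\qquad∎$$

### Comparison with martingales

Fix integers $n<N$. Put $W=\sum_{n\le i<N}W_i$ and $W_{\ge k}=\sum_{k\le i<N}W_i$. The symbol $\top$ denotes the transpose.

**Lemma 4.4.** *For $g\in L^2$, $n\le k\le N$ and $x\in Q\in\mathcal D_k$,*
$$\big|W_{\ge k}g_Q(x)-\langle Wg_Q\rangle_Q+\langle g_Q\,W^\top1\rangle_Q\big|\lesssim\sum_{i\ge k}\kappa^{-\eta(i-k)/2}\beta_ig(x).$$

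*Proof.* We estimate the contribution of each $W_i$. By (K3), if $|h|\le1$, then $W_i^\top h$ is $O(1)$ and has oscillation $O(\kappa^{-\eta(i-j)})$ on cubes of $\mathcal D_j$, $j\le i$.

*Case $i\ge k$.* Since $\langle g_Q\rangle_Q=0$, the contribution equals $\int g_Q(\psi'+\psi'')$, where
$$\psi'(y)=W_i(x,y)-\langle W_i(\cdot,y)\rangle_Q,\qquad\psi''=\frac{\mathbf 1_Q}{\mu(Q)}\big(W_i^\top1-W_i^\top1(x)\big).$$
The function $\psi''$ is $O(\kappa^{-\eta(i-k)})$ times a $Q$-bump.

Let $P=Q_i(x)$. The function $\psi'$ is supported in $P^*$ and is $O(\kappa^{-\eta(i-k)}/\mu(P))$. Its oscillation on cubes of $\mathcal D_{i-m}$ is also $O(\kappa^{-\eta m}/\mu(P))$. Taking the geometric mean of these two bounds shows that $\psi'$ is $O(\kappa^{-\eta(i-k)/2})$ times a $P$-bump.

Furthermore, $\Delta_jg$ is constant on $Q_{j-1}(x)$, so $|\Delta_jg(x)|\lesssim\beta_jg(x)$. Hence
$$|\langle g\rangle_Q-\langle g\rangle_P|\lesssim\sum_{k<j\le i}\beta_jg(x).$$
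By Lemma 4.3(b), the contribution of $W_i$ is at most $C\kappa^{-\eta(i-k)/2}\sum_{k\le j\le i}\beta_jg(x)$. Summing over $i\ge k$ gives the required bound.

*Case $i=k-q$ with $q\ge1$.* The contribution equals $\int g_Q\psi$, where
$$\psi=\mu(Q)^{-1}\big(\mathbf 1_QW_i^\top1-W_i^\top\mathbf 1_Q\big).$$
This function is $O(1/\mu(Q))$ and is supported in $\partial_{\kappa^{i+1}}Q\subset Q^*$. Applying (4.1) to the cubes that make up $Q^*$ gives
$$\|\psi\|_2\lesssim\kappa^{-\eta q/2}\mu(Q)^{-1/2}.$$
For $m>2q$, the oscillation bound gives
$$\|\psi-E_{k-m}\psi\|_2\lesssim\kappa^{-\eta(m-q)}\mu(Q)^{-1/2}.$$
Use the first estimate for $m\le2q$ and the second for $m>2q$. Together they show that $\psi$ is $O(\kappa^{-\eta q/4})$ times a $Q$-bump. The sum over $q$ is therefore $O(\beta_kg(x))$. ∎

## 5. The sparse bound

In this section, $U$ is any additive family of integral operators, meaning $U_{s,t}+U_{t,u}=U_{s,u}$, that satisfies the conclusion of Lemma 4.1. Fix a symmetric norm $Y$ with $\|\cdot\|_Y\le\|\cdot\|_{\mathfrak B}$. For $x\in Q_0\in\mathcal D_N$, define
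$$\mathcal N_{Q_0}f(x)=\sup_{l\le N}\ \sup_{x'\in Q_l(x)}V^Y(Uf(x');[\kappa^l,\kappa^N]).$$
This is sublinear in $f$ and depends only on $f\mathbf 1_{Q_0^*}$.

**Proposition 5.1.** *Suppose that $M=\sup_{s<u}\|U_{s,u}\|_{2\to2}<\infty$. Suppose also that there are a bounded function $b$ with $\operatorname{Re}b\ge1$ and a number $\Gamma_0\ge0$ such that*
$$\mu\{x\in Q_0:\mathcal N_{Q_0}b(x)>\Gamma_0\}\le\mu(Q_0)/8\quad\text{for every cube }Q_0.\tag{5.1}$$
*Then $V^YU$ is sparsely dominated with constant $O(D)$, where $D=1+M+\Gamma_0$. The implicit constant may depend on $\|b\|_\infty$.*

*Proof.* Fix $Q_0\in\mathcal D_N$ and write $\mathcal N=\mathcal N_{Q_0}$. The main task is to prove
$$\mu\{x\in Q_0:\mathcal Nf(x)>CD\langle|f|\rangle_{Q_0^*}\}\le\mu(Q_0)/2.\tag{5.2}$$

For $t\le\kappa^N$, define $k=k(t)$ by $\kappa^k\le t<\kappa^{k+1}$. The variation of $Uf(x')$ is the variation of the path
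$$p_t^f=U_{t,\kappa^N}f(x')+R_Nf(x')=W_{\ge k}f(x')+R_kf(x')-U_{\kappa^k,t}f(x').\tag{5.3}$$

**Step 1: bounded functions.** Let $g$ be bounded and supported in $Q_0^*$. Fix $n<N$, and let $\mathcal N^n$ be $\mathcal N$ with the supremum restricted to $l\ge n$. No constant below depends on $n$. We have
$$\sum_{n\le i<k}W_i=U_{\kappa^n,\kappa^k}-R_n+R_k,$$
so by (K1) these partial sums have $L^2$ operator norm $O(1+M)$.

Let $x\in Q_0$, $n\le l\le N$, $x'\in Q_l(x)$ and $t\in[\kappa^l,\kappa^N]$. Put $k=k(t)$ and $Q=Q_k(x)=Q_k(x')$. Insert $g=g_Q+\langle g\rangle_Q$ into (5.3), and apply Lemma 4.4 to $W_{\ge k}g_Q(x')$. This gives
$$p_t^g=E_kF_g(x)+z_t\,E_kg(x)+e_t^g,\tag{5.4}$$
where
$$F_g=Wg-g\,W^\top1,\qquad z_t=p_t^1+E_k(W^\top1-W1)(x).$$
The error $e^g_t$ is the sum of the expression estimated in Lemma 4.4 and $R_kg_Q(x')-U_{\kappa^k,t}g_Q(x')$. By Lemmas 4.3(b) and 4.4, together with (2.1), (2.2) and Young's inequality,
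$$V^Y(e^g)\lesssim V^2(e^g)\lesssim\Big(\sum_k\beta_kg(x)^2\Big)^{1/2}.$$

The path $z_t$ does not depend on $g$. We claim that
$$|z_t|\lesssim\mathcal Z(x):=1+M+\max_{n\le k\le N}|E_kW^\top1(x)|.$$
This follows from three estimates:

- $|R_k1|+|U_{\kappa^k,t}1|\lesssim1$, by (K1).
- $|W_{\ge k}1(x')-\langle W_{\ge k}1\rangle_Q|\lesssim\sum_{i\ge k}\kappa^{-\eta(i-k)}\lesssim1$, by (K3).
- $|\langle(W-W_{\ge k})1\rangle_Q|=|\langle(W-W_{\ge k})\mathbf 1_{Q^*}\rangle_Q|\lesssim1+M$, by the $L^2$ bound.

With variations taken over $n\le k\le N$, define
$$G_g=V^{\mathfrak B}(E_kF_g)+\mathcal Z\,V^{\mathfrak B}(E_kg)+\Big(\sum_k(\beta_kg)^2\Big)^{1/2}.$$
On $Q_0$ we have $W^\top1=W^\top\mathbf 1_{Q_0^*}$. So, in $L^2(Q_0,\mu/\mu(Q_0))$, the norm of $F_g$ is $O((1+M)\|g\|_\infty)$. By Doob's inequality, the norm of $\mathcal Z$ is $O(1+M)$. Theorem 5 with $p=2$, Lemma 4.2 and Cauchy–Schwarz now give
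$$\langle G_g\rangle_{Q_0}\lesssim(1+M)\|g\|_\infty.\tag{5.5}$$

We use the product rule
$$z_tE_{k(t)}g-z_sE_{k(s)}g=(z_t-z_s)E_{k(t)}g+z_s(E_{k(t)}g-E_{k(s)}g).$$
Together with (5.4), it shows that every increasing sequence $(t_j)$ in $[\kappa^l,\kappa^N]$ satisfies
$$\Big\|\Big(p^g_{t_j}-p^g_{t_{j-1}}-(z_{t_j}-z_{t_{j-1}})E_{k(t_j)}g(x)\Big)_j\Big\|_Y\lesssim G_g(x).\tag{5.6}$$

Apply (5.6) first to $b_0=b\mathbf 1_{Q_0^*}$. Since $|E_kb_0(x)|\ge1$, we obtain
$$V^Y(z)\le\mathcal Nb(x)+CG_{b_0}(x).$$
Then apply (5.6) to $g$, and take the supremum over $l$ and $x'$:
$$\mathcal N^ng\le\|g\|_\infty(\mathcal Nb+CG_{b_0})+CG_g.$$
By (5.1), (5.5) and Chebyshev's inequality, followed by $n\to-\infty$,
$$\mu\{x\in Q_0:\mathcal Ng(x)>CD\|g\|_\infty\}\le\mu(Q_0)/4.\tag{5.7}$$

**Step 2: integrable functions.** We may assume that $f$ is supported in $Q_0^*$ and that $\langle|f|\rangle_{Q_0^*}=1$. Let $\mathcal P$ be the family of maximal cubes of generation at most $N$ with $\langle|f|\rangle_P>C_1$. Fix the structural constant $C_1$ so large that all these cubes have generation less than $N$, and that $\Omega=\bigcup_{P\in\mathcal P}P^*$ has measure at most $\mu(Q_0)/8$.

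Write $f=g+h$, where
$$h=\sum_jh_j,\qquad h_j=\sum_{P\in\mathcal P\cap\mathcal D_j}(f-\langle f\rangle_P)\mathbf 1_P.$$
Then $g$ is supported in $Q_0^*$, and
$$\|g\|_\infty\lesssim1,\qquad E_jh_j=0,\qquad E_j|h_j|\lesssim1,\qquad\sum_j\|h_j\|_1\lesssim\mu(Q_0).$$

Let $x\in Q_0\setminus\Omega$. If a cube $P\in\mathcal P$ of generation $j\ge k$ met $Q_k(x)^*$, it would lie in $Q_j(x)^*$. This would force $x\in P^*$. Hence $h=\sum_{m\ge1}h_{k-m}$ on $Q_k(x)^*$.

In (5.3), estimate $W_{\ge k}h$ by its $1$-variation and the other terms by (2.2). This gives $\mathcal Nh(x)\lesssim H_1(x)+H_2(x)$, where
$$H_1(x)=\sum_{m\ge1}\sum_k\sup_{Q_k(x)}|W_kh_{k-m}|,\qquad H_2=\sum_{m\ge1}\Big(\sum_k(\sigma_kh_{k-m})^2\Big)^{1/2}.$$
By (K3) and Lemma 4.3(a), every $Q\in\mathcal D_k$ satisfies
$$\sup_Q|W_kh_{k-m}|\lesssim\kappa^{-\eta m}\langle|h_{k-m}|\rangle_{Q^*},\qquad\sigma_Q(h_{k-m})^2\lesssim\kappa^{-\eta m/2}\langle|h_{k-m}|\rangle_{Q^*}.$$
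Bounded overlap and Minkowski's inequality give $\|H_1\|_1+\|H_2\|_2^2\lesssim\mu(Q_0)$. For large $C$, it follows that
$$\mu\{x\in Q_0\setminus\Omega:\mathcal Nh(x)>C\}\le\mu(Q_0)/8.$$
Together with (5.7) and the bound on $\mu(\Omega)$, this proves (5.2).

**Step 3: iteration.** Define the stopping children of $Q_0$ to be its maximal descendants $P\in\mathcal D_l$ for which
$$\sup_{x'\in P}V^Y(Uf(x');[\kappa^l,\kappa^N])>CD\langle|f|\rangle_{Q_0^*}.$$
By (5.2), their total measure is at most $\mu(Q_0)/2$.

If $x\in Q_0$ lies in no stopping child, then
$$V^Y(Uf(x);(0,\kappa^N])\le CD\langle|f|\rangle_{Q_0^*}.$$
If $x$ lies in a stopping child $P\in\mathcal D_l$, use maximality on $[\kappa^{l+1},\kappa^N]$ and (K1) on $[\kappa^l,\kappa^{l+1}]$. This gives
$$V^Y(Uf(x);[\kappa^l,\kappa^N])\lesssim D\langle|f|\rangle_{Q_0^*}+\langle|f|\rangle_{P^*}.$$

Start with all the cubes of $\mathcal D_N$ and take stopping children repeatedly. The resulting family $\mathcal S$ is sparse. Sum the last two estimates along the chain of cubes of $\mathcal S$ containing $x$. If the chain is infinite, its generations tend to $-\infty$, so the corresponding intervals cover $(0,\kappa^N]$. In either case,
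$$V^Y(Uf(x);(0,\kappa^N])\lesssim D\sum_{Q\in\mathcal S}\langle|f|\rangle_{Q^*}\mathbf 1_Q(x).\qquad∎$$

## 6. Proofs of Theorems 1 and 3 and Corollary 4

*Proof of Theorem 1.* We have $U_{s,u}1=0$, so (5.1) holds with $b=1$ and $\Gamma_0=0$. It remains to show that $M\lesssim1$. For averages this is immediate from doubling.

For a cancellative kernel, put $T_k=T_{\kappa^k,\kappa^{k+1}}$. On $Q\in\mathcal D_k$ we have $T_kh=T_kh_Q$. So Lemma 4.3(b) and (4.2) give
$$\|T_kh\|_2\lesssim\sum_j\kappa^{-\delta|j-k|}\|\Delta_jh\|_2.$$
In particular, the Hilbert space adjoints satisfy $\|\Delta_jT_k^*\|=\|T_k\Delta_j\|\lesssim\kappa^{-\delta|j-k|}$. Hence
$$\|T_kT_{k'}^*\|\lesssim\sum_j\kappa^{-\delta|j-k|-\delta|j-k'|}\lesssim\kappa^{-\delta|k-k'|/2}.$$
The adjoint kernel satisfies the same hypotheses, so the same bound holds for $T_k^*T_{k'}$. By the Cotlar–Stein lemma, finite sums of distinct $T_k$ are uniformly bounded on $L^2$.

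Every $T_{s,u}$ is such a sum plus at most two operators controlled by (K1). Thus $M\lesssim1$. Proposition 5.1 and (1.1) complete the proof. ∎

*Proof of Theorem 3.* Sparse domination implies $L^2$ boundedness.

Suppose that $V^YT$ is bounded on $L^2$. Considering a single increment gives $M<\infty$. Testing on $b\mathbf 1_{B(z,2A_0R)}$ and using doubling gives $\Gamma<\infty$.

Finally, suppose that $M+\Gamma<\infty$. Let $x'\in Q_l(x)$ and $k\ge l$. For $\kappa^k\le s<u\le\kappa^{k+1}$, we have
$$\int|T_{s,u}(x,y)-T_{s,u}(x',y)|\,d\mu(y)\lesssim\kappa^{-\eta(k-l)}.$$
For bounded $k-l$ this follows from (K1). For large $k-l$, use the smoothness of $K$ on the intersection of the two annuli, and (H) on their symmetric difference.

Thus, on $[\kappa^k,\kappa^{k+1}]$, the difference of the paths $Tb(x)$ and $Tb(x')$ has oscillation $O(\kappa^{-\eta(k-l)})$. Its $1$-variation there is $O(1)$ by (K1), so its $2$-variation is $O(\kappa^{-\eta(k-l)/2})$. Summing over $k\ge l$ gives, for $x\in Q_0\in\mathcal D_N$,
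$$\mathcal N_{Q_0}b(x)\le V^Y(Tb(x);(0,\kappa^N])+C.$$
The cube $Q_0$ lies in a ball of radius $C\kappa^N$ and of comparable measure. By Chebyshev's inequality, (5.1) holds with $\Gamma_0\lesssim1+\Gamma$. Proposition 5.1 applies. ∎

*Proof of Corollary 4.* The kernel is standard, and $M<\infty$ by the Coifman–McIntosh–Meyer theorem [CMM]. Take $b=z'$, so that $\operatorname{Re}b=1$.

Consider the one-sided averages $A_t^\pm f(x)=t^{-1}\int_0^tf(x\pm s)\,ds$. They satisfy Lemma 4.1 with $W_k=0$ and $R_k=A^\pm_{\kappa^k}$, by the same proof. They preserve constants and are contractions on $L^2$. By Proposition 5.1, their $\mathfrak B$-variations are bounded on $L^2$.

Integrating the logarithmic derivative gives $T_{s,u}b(x)=G(u)-G(s)$, where
$$G(t)=\operatorname{Log}A_t^+b(x)-\operatorname{Log}A_t^-b(x).$$
The principal logarithm is $1$-Lipschitz on the line $\operatorname{Re}\zeta=1$. Therefore
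$$V^{\mathfrak B}(Tb(x);(0,R])\le\sum_\pm V^{\mathfrak B}(A_t^\pm b(x);(0,R]).$$
For $x$ in an interval of radius $R$, the right side depends only on the values of $b$ in the doubled interval. The $L^2$ bound thus gives $\Gamma<\infty$, and Theorem 3 applies. ∎

## 7. Optimality

We first show that, up to a constant, Brownian motion realizes every sequence in the unit ball of $\mathfrak B$.

**Lemma 7.1.** *Let $x$ be finitely supported with $\|x\|_{\mathfrak B}=1$. There is a finite dyadic grid $\mathcal G\subset[0,1]$ such that, with probability at least $3/4$,*
$$\|x\|_Y\le C\,V^Y(w;\mathcal G)$$
*for every symmetric norm $Y$. The constant $C$ is absolute.*

*Proof.* Apply Lemma 2.2(b) to $v_k=2^{k/2}x^*_{2^k}$ to obtain $(\theta_k)$. For a small absolute constant $\varepsilon>0$, put
$$\theta_k'=\varepsilon\sum_j2^{-|k-j|/2}\theta_j,\qquad d_k=\lceil\log_2(1/\theta_k')\rceil,\qquad l_k=k+d_k.$$
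Then $\sum_k2^{-d_k}\le6\varepsilon\le1/2$. Since $\theta'_{k+2}\le2\theta'_k$, we have $l_{k+2}>l_k$. Also
$$v_k^2\lesssim\mathcal H(\theta_k)\le\varepsilon^{-1}\mathcal H(\theta_k')\lesssim_\varepsilon d_k2^{-d_k},$$
so that
$$x_j^*\lesssim_\varepsilon(d_k2^{-l_k})^{1/2}\qquad\text{for }2^k\le j<2^{k+1}.\tag{7.1}$$

For a dyadic interval $J\subset[0,1]$ with halves $J_-$ and $J_+$, let $\zeta_J=|J|^{-1/2}(w(J_-)-w(J_+))$. These are independent standard Gaussians, and
$$\mathbb P(|\zeta_J|\ge\sqrt{d_k}/2)\ge ce^{-d_k/4}\ge c2^{-d_k/2}.$$

Fix a parity, and run through the finitely many $k$ of that parity with $v_k\ne0$, in increasing order. At stage $k$, try to select $2^k$ dyadic intervals of length $2^{-l_k}$ that are disjoint from all earlier selections and satisfy $|\zeta_J|\ge\sqrt{d_k}/2$. Take the leftmost such intervals.

Earlier selections are longer dyadic intervals of total length at most $1/2$. So at least $2^{l_k-1}$ intervals are available, and their coefficients are independent of the earlier stages. Conditionally on those stages, the number of suitable intervals is binomial with mean at least $c2^{k+d_k/2-1}$.

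Fix $\varepsilon$ so small that this mean is at least $32\cdot2^k$. By Chebyshev's inequality, stage $k$ fails with probability at most $2^{-k}/8$. Hence both parities succeed with probability at least $3/4$.

One half of each interval selected at stage $k$ carries an increment of modulus at least $(d_k2^{-l_k})^{1/2}/4$. Let $\mathcal G$ be a dyadic grid containing the endpoints of all possible halves. Split $x^*$ into two sequences according to the parity of $k$ in (7.1). Each of them is dominated entrywise by a constant times a sequence of increments over disjoint intervals with endpoints in $\mathcal G$. The triangle inequality in $Y$ finishes the proof. ∎

*Proof of Theorem 2.* The upper bounds follow from Theorem 1, since $V^Y\le\iota(Y)V^{\mathfrak B}$. The size of $\iota(\ell^r)$ is given by Lemma 2.1. It remains to show that if $V^YU$ has weak type $(p,p)$ with constant $D$ for some $1\le p<\infty$, then $\iota(Y)\lesssim_pD$.

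For integers $n\ge1$ and $L\ge2$, set
$$f_L(y)=n^{-1/2}\mathbf 1_{[0,1]}(y)\sum_{j=1}^ne^{2\pi iL^jy},\qquad t_j=L^{-j-1/2}\quad(0\le j\le n).$$
For the Hilbert kernel and for averages, respectively, the Fourier multiplier of $U_{t_j,t_{j-1}}$ is
$$-2i\int_{2\pi t_j\xi}^{2\pi t_{j-1}\xi}\frac{\sin v}v\,dv
\qquad\text{and}\qquad
\frac{\sin2\pi t_j\xi}{2\pi t_j\xi}-\frac{\sin2\pi t_{j-1}\xi}{2\pi t_{j-1}\xi}.$$
These multipliers are uniformly bounded. At $\xi=L^m+\zeta$, with $\zeta$ fixed and $1\le m\le n$, they tend to $c_0\mathbf 1_{j=m}$ as $L\to\infty$. Here $c_0=-\pi i$ in the first case and $c_0=1$ in the second. By Plancherel's theorem and dominated convergence,
$$\big\|U_{t_j,t_{j-1}}f_L-c_0n^{-1/2}\mathbf 1_{[0,1]}e^{2\pi iL^j\cdot}\big\|_2\to0.$$

A nonzero integer polynomial does not vanish at large $L$. So, by Weyl's criterion, the vector $(e^{2\pi iL^jy})_{j\le n}$ on $[0,1]$ converges in law to a vector $(\omega_j)$ of independent variables, uniform on the unit circle. In particular,
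$$\lim_{L\to\infty}\|f_L\|_p=\Big\|n^{-1/2}\sum_j\omega_j\Big\|_p\lesssim_p1$$
by Khintchine's inequality. The weak type bound and the portmanteau theorem give, uniformly in $n$,
$$\mathbb P\Big(V^Y\Big(n^{-1/2}\sum_{j\le m}\omega_j;\ 0\le m\le n\Big)>\lambda\Big)\lesssim_p(D/\lambda)^p.$$

Now fix a finite dyadic grid $\mathcal G$. Take real parts, restrict to $m/n\in\mathcal G$, and let $n\to\infty$ through powers of $2$. The central limit theorem gives
$$\mathbb P(V^Y(w;\mathcal G)>\lambda)\lesssim_p(D/\lambda)^p,$$
uniformly in $\mathcal G$. For $\lambda=C_pD$ with $C_p$ large, this probability is at most $1/2$. By Lemma 7.1, $\|x\|_Y\lesssim_pD$ whenever $\|x\|_{\mathfrak B}=1$. ∎

## References

- [BS] A. Bhojak, S. Shrivastava, *Endpoint variation and jump inequalities for rough singular integrals*, arXiv:2602.21888.
- [Ch] M. Christ, *A T(b) theorem with remarks on analytic capacity and the Cauchy integral*, Colloq. Math. 60/61 (1990).
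- [CJRW] J. Campbell, R. Jones, K. Reinhold, M. Wierdl, *Oscillation and variation for singular integrals in higher dimensions*, Trans. Amer. Math. Soc. 355 (2003).
- [CLW] T. Chen, F. Liu, Z. Wang, *Weighted endpoint variational and jump inequalities for rough singular integrals*, arXiv:2609.12361.
- [CMM] R. Coifman, A. McIntosh, Y. Meyer, *L'intégrale de Cauchy définit un opérateur borné sur $L^2$ pour les courbes lipschitziennes*, Ann. of Math. 116 (1982).
- [FO] P. Friz, H. Oberhauser, *A generalized Fernique theorem and applications*, arXiv:1004.1923.
- [FZ] F. C. de França Silva, P. Zorin-Kranich, *Sparse domination of sharp variational truncations*, arXiv:1604.05506.
- [JSW] R. Jones, A. Seeger, J. Wright, *Strong variational and jump inequalities in harmonic analysis*, Trans. Amer. Math. Soc. 360 (2008).
- [Ka] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
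- [La] M. Lacey, *An elementary proof of the $A_2$ bound*, Israel J. Math. 217 (2017).
- [Le] A. Lerner, *On pointwise estimates involving sparse operators*, New York J. Math. 22 (2016).
- [Lo] E. Lorist, *On pointwise $\ell^r$-sparse domination in a space of homogeneous type*, arXiv:1907.00690.
- [MS] R. Macías, C. Segovia, *Lipschitz functions on spaces of homogeneous type*, Adv. Math. 33 (1979).
- [MSZ] M. Mirek, E. M. Stein, P. Zorin-Kranich, *Jump inequalities via real interpolation*, arXiv:1808.04592; *A bootstrapping approach to jump inequalities and their applications*, arXiv:1808.09048.
- [MT] A. Mas, X. Tolsa, *Variation and oscillation for singular integrals with odd kernel on Lipschitz graphs*, arXiv:1101.1734.
- [Q] J. Qian, *The $p$-variation of partial sum processes and the empirical process*, Ann. Probab. 26 (1998).
- [T] S. J. Taylor, *Exact asymptotic estimates of Brownian path variation*, Duke Math. J. 39 (1972).
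- [Z1] P. Zorin-Kranich, *Variational truncations of singular integrals on spaces of homogeneous type*, arXiv:2009.04541.
- [Z2] P. Zorin-Kranich, *Weighted Lépingle inequality*, Bernoulli 26 (2020), 2311–2318.
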